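\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\sa}{\mathrm{SA}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\Ak}{\mathbf{A}^{*_k}}
\newcommand{\Bk}{\mathbf{B}^{*_k}}
\newcommand{\mult}[1]{\{\!\{#1\}\!\}}

\title{A short proof of the Weisfeiler-Leman characterization\\ of the Sherali-Adams hierarchy\\ for the Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

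\begin{abstract}
The homomorphism and isomorphism problems for relational structures both have natural linear programming relaxations. Butti and Dalmau proved that the first Sherali-Adams relaxation of homomorphism is feasible exactly when the two structures are joined by a chain of homomorphisms and Weisfeiler-Leman equivalences, that three steps always suffice, and that every higher level has a similar description. We give a short, self-contained proof. In one direction, each equation of the linear program says that two finite sets have the same size, and matching these sets produces the chain. The resulting structure is the cover previously used by Barto and Butti. In the other direction, we compose random maps and count the edges between two colour classes. Neither direction needs incidence matrices or the equivalence between the various definitions of fractional isomorphism.
\end{abstract}

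\section{Introduction}

Two basic questions about a pair of graphs are whether they are isomorphic and whether the first has a homomorphism to the second. The former can be answered in quasipolynomial time \cite{Babai}. The latter is NP-complete, and its extension to relational structures is the Constraint Satisfaction Problem (CSP), whose complexity is now known for every fixed finite target \cite{Bulatov,Zhuk}.

Both questions can be written as integer programs and then relaxed. For isomorphism, the resulting linear program is feasible precisely when the $1$-dimensional Weisfeiler-Leman algorithm fails to tell the graphs apart \cite{Tinhofer,RSU}, or equivalently when they have a common equitable partition. We denote this relation by $\equiv_1$. Strengthening the program by the method of Sherali and Adams \cite{SA} leads to the higher-dimensional versions of the algorithm \cite{AM,Malkin}.

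Butti and Dalmau \cite{BD} discovered that $\equiv_1$ also governs the relaxations of homomorphism. They showed that the first Sherali-Adams relaxation $\sa^1(\bA,\bB)$ is feasible if and only if there are structures with
\[
\bA\to\bX_1\equiv_1\bX_2\to\bB,
\]
that longer chains of this kind give nothing more, and that level $k$ has the same description once $\bA$ and $\bB$ are replaced by structures of $k$-tuples. For example, a triangle maps to two disjoint triangles, these are equivalent to a hexagon, and the hexagon maps to an edge. So $\sa^1$ does not refute the $2$-colourability of a triangle.

In the original proof, the elements of $\bX_1$ and $\bX_2$ are built from $m$-tuples, where $m$ is a common denominator of a solution, and the constraints come in orbits of size $m!$. Barto and Butti \cite{BB} found a much simpler construction, in which $\bX_1$ consists of $m$ copies of $\bA$ and $\bX_2$ is obtained by twisting these copies with permutations. The joint treatment of Barto, Butti and Dalmau \cite{BBD} is the simplest complete account we know of. In both \cite{BD} and \cite{BBD}, a chain is turned back into a solution by multiplying matrices associated with its steps.

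Our proof keeps a solution in one form throughout, as a family of random local maps, and it uses a single definition of $\equiv_1$. This shortens all three parts of the argument.
\begin{itemize}
\item \emph{From a solution to a chain.} After multiplication by $m$, each marginal equation says that two sets of tokens have the same size. We match them arbitrarily, and the matchings are the edges of the factor graph of $\bX_2$. There are no coordinate permutations to keep compatible, and repeated elements in a constraint need no separate treatment.
\item \emph{From a chain to a solution.} Random maps compose, and the uniform distributions on colour classes form a solution. This replaces the passage to doubly stochastic matrices and the inequalities between labelled incidence matrices. The matrix forms of the theorem are read off afterwards.
\item \emph{From level $k$ to level $1$.} Both programs are rewritings of one consistency condition. This replaces the successive elimination and identification of variables sketched in \cite{BD}.
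\end{itemize}
The only outside fact we use is that a feasible linear system with rational coefficients has a rational solution.

The saving lies in the machinery, and we claim no novelty for the choice of $\bX_1$ and $\bX_2$: up to renaming, they are the structures of \cite{BB}. The correspondence between rational solutions and finite covers of a factor graph appeared earlier in coding theory, in work of Koetter and Vontobel \cite{KV,Vontobel}, and the local indistinguishability of covers was already exploited by Angluin \cite{Angluin}. Averaging over colour classes is the classical way to produce a fractional isomorphism \cite{RSU}. It is applied to linear programs in \cite{GKMS} and underlies the distributed algorithm of \cite{BB}. Describing a relaxation by distributions that commute with projections is also standard; see for instance \cite{BHZ}.

\section{Preliminaries}

\paragraph*{Relational structures.}
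A signature $\sigma$ is a finite set of relation symbols, each of positive arity. A $\sigma$-structure $\bA$ has a finite non-empty universe $A$ and a relation $R(\bA)$ of the right arity for each $R\in\sigma$. Its \emph{constraints} are the expressions $C=R(a_1,\dots,a_r)$ with $(a_1,\dots,a_r)\in R(\bA)$, and they form the set $\con_\bA$. We write $\{C\}$ for the set of entries of $C$. For a map $f$ defined on $\{C\}$ we put $f(C)=R(f(a_1),\dots,f(a_r))$. Note that $f(C)$ determines the restriction of $f$ to $\{C\}$.

Given a second $\sigma$-structure $\bB$, a map $f:\{C\}\to B$ \emph{satisfies} $C$ if $f(C)\in\con_\bB$. A map $h:A\to B$ with $h(C)\in\con_\bB$ for all $C\in\con_\bA$ is a \emph{homomorphism}, and we write $\bA\to\bB$ if one exists. A structure has \emph{no loops} if none of its constraints has a repeated entry.

\paragraph*{Factor graphs.}
The \emph{nodes} of $\bA$ are its elements and its constraints. The \emph{factor graph} has one edge $aC$ for each constraint $C$ and each $a\in\{C\}$. This edge carries the \emph{label} $(S,R)$, where $R$ is the symbol of $C$ and $S$ is the set of positions of $a$ in $C$. Thus the edges at a constraint have distinct labels, which record its symbol and which of its entries are equal.

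Let $L$ be the set of pairs $(S,R)$ with $R\in\sigma$ and $S$ a non-empty set of positions of $R$. For $\ell\in L$, let $M^\ell_\bA$ be the $A\times\con_\bA$ matrix with a $1$ for each edge labelled $\ell$ and $0$ elsewhere.\footnote{The notation of \cite{BD} also allows the label $(\emptyset,R)$, for non-edges. This does not affect $\equiv_1$, since non-neighbours in a class are counted by subtracting the neighbours from the size of the class. In the matrix conditions of Theorem~\ref{thm:one} the empty labels must be omitted, as is implicit in the proof in \cite{BD}. Otherwise adding isolated elements to $\bA$ could falsify these conditions.} A non-negative matrix is \emph{left stochastic} if each column sums to $1$.

\paragraph*{The Sherali-Adams hierarchy.}
If $p$ is a probability distribution on maps, $p|_U$ denotes the law of $f|_U$ for $f$ drawn from $p$. A solution of $\sa^k(\bA,\bB)$ consists of
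\begin{itemize}
\item a distribution $p_V$ on the maps $V\to B$, for each $V\subseteq A$ with $1\le|V|\le k$, and
\item a distribution $p_C$ on the maps satisfying $C$, for each $C\in\con_\bA$,
\end{itemize}
such that $p_V|_U=p_U$ and $p_C|_U=p_U$ whenever $1\le |U|\le k$ and $U\subseteq V$, respectively $U\subseteq\{C\}$. This is the system (SA1)--(SA4) of \cite{BD}. For $k=1$ we regard $p_a=p_{\{a\}}$ as a distribution on $B$, and the conditions become
\begin{equation}\label{eq:M}\tag{M}
p_a(b)=\sum_{f:\,f(a)=b}p_C(f)\qquad\text{for every edge $aC$ and every $b\in B$.}
\end{equation}
In words, if $f$ has law $p_C$ then $f(a)$ has law $p_a$.

\paragraph*{The transformation $*_k$.}
Fix $k\ge1$. A \emph{word} over $\bA$ is either a tuple in $A^j$ with $1\le j\le k$, or a constraint of $\bA$. Its \emph{sort} is $j$ in the first case and its relation symbol in the second. We write $x[i]$ for the $i$th entry of a word $x$, and we extend the notation $\{x\}$ and $f(x)$ to words. For a tuple $\bi=(i_1,\dots,i_j)$ of positions with $1\le j\le k$, the \emph{projection} $\pi_\bi x$ is the tuple $(x[i_1],\dots,x[i_j])$.

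The universe of $\Ak$ is the set of words over $\bA$. For each sort $s$, each set $S$ of positions, and each $\bi$ as above, $\Ak$ has the relations
\begin{align*}
U_{s,S}&=\{x \mid x\text{ has sort $s$ and }x[i]=x[i']\text{ for all }i,i'\in S\},\\
P_{s,\bi}&=\{(x,\pi_\bi x)\mid x\text{ has sort }s\}.
\end{align*}
These are the relations $T_{j,S}$, $R_S$, $T_{j,\bi}$ and $R_\bi$ of \cite{BD}, with $R_S$ understood as a set of constraints. The following lemma is proved in Appendix~\ref{app:levels}.

\begin{lemma}\label{le:levels}
The programs $\sa^k(\bA,\bB)$ and $\sa^1(\Ak,\Bk)$ are either both feasible or both infeasible.
\end{lemma}

\paragraph*{Equitable partitions and iterated degree.}
We write $\bA\equiv_1\bB$ if $\bA$ and $\bB$ have a \emph{common equitable partition}. This means that their nodes admit a colouring $\chi$, with no colour shared by an element and a constraint, such that:
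\begin{itemize}
\item[(E1)] every colour occurs equally often in $\bA$ and in $\bB$;
\item[(E2)] any two nodes of the same colour, in the same structure or not, have the same number of neighbours of colour $c$ along edges labelled $\ell$, for every $c$ and $\ell$.
\end{itemize}
This is one of the equivalent conditions by which $\equiv_1$ is defined in \cite{BD}, and it is the only one our proof uses.

In \cite{BB} the definition is given through the Weisfeiler-Leman algorithm instead. Let $\delta_0(x)$ record whether the node $x$ is an element or a constraint, and let the \emph{iterated degree} $\delta_{t+1}(x)$ be the multiset $\mult{(\text{label of }xy,\ \delta_t(y))\mid y\text{ adjacent to }x}$. For readers who start from this definition, Appendix~\ref{app:degree} contains the short standard proof that the two agree.

\begin{lemma}\label{le:degree}
$\bA\equiv_1\bB$ if and only if, for every $t$, the multiset of values of $\delta_t$ is the same on the nodes of $\bA$ as on the nodes of $\bB$.
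\end{lemma}

\subsection{Main results}

A \emph{chain} from $\bA$ to $\bB$ is a sequence of structures $\bA=\bX_0,\bX_1,\dots,\bX_n=\bB$ in which $\bX_i\to\bX_{i+1}$ or $\bX_i\equiv_1\bX_{i+1}$ for each $i<n$. The results we prove are Theorems 4 and 5 of the arXiv version of \cite{BD}.

\begin{theorem}[Butti and Dalmau]\label{thm:k}
For all $\sigma$-structures $\bA$, $\bB$ and all $k\ge1$, the following are equivalent:
\begin{enumerate}
\item $\sa^k(\bA,\bB)$ is feasible;
\item there is a chain from $\Ak$ to $\Bk$;
\item $\Ak\to\bX_1\equiv_1\bX_2\to\Bk$ for some structures $\bX_1$, $\bX_2$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{le:levels}, this is obtained by applying the next theorem to $\Ak$ and $\Bk$.

\begin{theorem}[Butti and Dalmau]\label{thm:one}
For all $\sigma$-structures $\bA$, $\bB$, the following are equivalent:
\begin{enumerate}
\item $\sa^1(\bA,\bB)$ is feasible;
\item there are left stochastic matrices $X$, $Y$ with $XM_\bA^{(S,R)}\le\sum_{S'\supseteq S}M_\bB^{(S',R)}Y$ for all $(S,R)\in L$;
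\item there is a chain from $\bA$ to $\bB$;
\item $\bA\to\bX_1\equiv_1\bX_2\to\bB$ for some structures $\bX_1$, $\bX_2$.
\end{enumerate}
When $\bA$ and $\bB$ have no loops, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item there are left stochastic matrices $X$, $Y$ with $XM_\bA^\ell=M_\bB^\ell Y$ for all $\ell\in L$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:one}}

We prove the cycle $(1)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1)$, whose middle step is trivial, and then turn to the matrix conditions.

\medskip\noindent
$(1)\Rightarrow(4)$. Choose a rational solution $p$ and a common denominator $m$ of its values. Take $m\,p_a(b)$ tokens of \emph{type} $(a,b)$ for each $a$ and $b$, and $m\,p_C(f)$ tokens of type $(C,f)$ for each $C$ and $f$. A token lies \emph{over} the first component of its type, so exactly $m$ tokens lie over each node of $\bA$.

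For an edge $aC$ and an element $b\in B$, equation \eqref{eq:M} says that there are as many tokens of type $(a,b)$ as tokens of the types $(C,f)$ with $f(a)=b$. Match these two sets arbitrarily, for every $aC$ and $b$. Each token $t$ over $C$ now has one partner $t(a)$ over each $a\in\{C\}$, and $t\mapsto t(a)$ is a bijection from the tokens over $C$ to those over $a$.

Let $\bX_1$ be the disjoint union of $m$ copies of $\bA$, so that $\bA\to\bX_1$. Let the elements of $\bX_2$ be the tokens over elements of $\bA$, and give $\bX_2$ the constraint
\[
t(C)=R(t(a_1),\dots,t(a_r))
\]
for each token $t$ over a constraint $C=R(a_1,\dots,a_r)$. Different tokens give different constraints, because $t(C)$ determines $C$, and $t(a_1)$ then determines $t$.

Send each token of type $(a,b)$ to $b$. If $t$ has type $(C,f)$, this sends $t(C)$ to $f(C)\in\con_\bB$. Hence $\bX_2\to\bB$.

Finally, colour each node of $\bX_1$ or $\bX_2$ by the node of $\bA$ that it comes from. In both structures every colour occurs $m$ times. In both, for each edge $aC$ of $\bA$, the colours $a$ and $C$ are joined by a perfect matching carrying the label of $aC$, and there are no other edges. So (E1) and (E2) hold, and $\bX_1\equiv_1\bX_2$.

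\medskip\noindent
$(3)\Rightarrow(1)$. A homomorphism $h$, in particular the identity, gives a solution of $\sa^1$ by taking the point masses at $h(a)$ and at $h|_{\{C\}}$. So it suffices to prove the following two claims.

\begin{claim}
If $\sa^1(\bA,\bB)$ and $\sa^1(\bB,\bE)$ are feasible, then so is $\sa^1(\bA,\bE)$.
\end{claim}
\begin{proof}
Let $p$ and $q$ be solutions. For an element $a$, draw $b$ from $p_a$ and output a sample from $q_b$. For a constraint $C$, draw $f$ from $p_C$, draw $g$ from $q_{f(C)}$, and output $g\circ f$, which satisfies $C$. If $a\in\{C\}$, then $f(a)$ has law $p_a$ and, given $f$, the value $g(f(a))$ has law $q_{f(a)}$. So $g(f(a))$ is distributed as the output for $a$, which is \eqref{eq:M}.
\end{proof}

\begin{claim}
If $\bA\equiv_1\bB$, then $\sa^1(\bA,\bB)$ is feasible.
\end{claim}
\begin{proof}
For a node $x$ of $\bA$, let $K_x$ be the set of nodes of $\bB$ with the colour of $x$. It is non-empty by (E1). By (E2), each $D\in K_C$ has the same edge labels as $C$, so $D=f_D(C)$ for a unique map $f_D:\{C\}\to B$. Let $p_a$ be uniform on $K_a$, and let $p_C$ be the law of $f_D$ for $D$ uniform in $K_C$.

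Consider an edge $aC$ with label $\ell$. Then $f_D(a)$ is the unique neighbour of $D$ along $\ell$, and by (E2) it lies in $K_a$. Again by (E2), all $b\in K_a$ have the same number of neighbours in $K_C$ along $\ell$, that is, the same number of $D\in K_C$ with $f_D(a)=b$. So $f_D(a)$ is uniform on $K_a$, which is \eqref{eq:M}.
\end{proof}

\noindent
$(1)\Leftrightarrow(2)$. Read column $a$ of $X$ as a distribution $p_a$ on $B$, and column $C$ of $Y$ as the law of a random constraint $D_C$ of $\bB$. Column $C$ of $XM_\bA^{(S,R)}$ equals $p_a$ if there is an edge $aC$ labelled $(S,R)$, and is zero if there is none. So (2) says that, for each edge $aC$ with label $(S,R)$ and each $b\in B$,
\begin{equation}\label{eq:ineq}
p_a(b)\le\Pr[\,D_C\text{ has symbol $R$ and has entry $b$ at all positions in }S\,].
\end{equation}
As $b$ varies, the events on the right are disjoint and the left sides sum to $1$. Hence these inequalities hold exactly when they are all equalities, and in that case one of the events occurs almost surely. Taken over all the edges at $C$, they therefore say that $D_C=f(C)$ for a random map $f$ satisfying $C$ such that $f(a)$ has law $p_a$ for each $a\in\{C\}$. This is the definition of a solution of $\sa^1(\bA,\bB)$.

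\medskip\noindent
$(2)\Leftrightarrow(5)$. Without loops, the matrices $M_\bA^{(S,R)}$ and $M_\bB^{(S,R)}$ vanish unless $|S|=1$. So (2) reads $XM_\bA^\ell\le M_\bB^\ell Y$, and it follows from (5). Conversely, assume (2) and let $\ell=(\{i\},R)$. If $C$ has symbol $R$, then it has an edge labelled $\ell$, and equality holds in column $C$ because it holds in \eqref{eq:ineq}. If $C$ has another symbol, then so does $D_C$, and column $C$ is zero on both sides. \qed

\section{Some Applications}

Two consequences drawn in \cite{BD} follow at once. The first is that feasibility at level $k$ is invariant under the equivalence denoted there by $\equiv_k$.

\begin{corollary}
If $\Ak\equiv_1\bE^{*_k}$, then $\sa^k(\bA,\bB)$ is feasible if and only if $\sa^k(\bE,\bB)$ is.
\end{corollary}
\begin{proof}
A chain to $\Bk$ from either of $\Ak$, $\bE^{*_k}$ extends by one step to a chain from the other. Apply Theorem~\ref{thm:k}.
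\end{proof}

The second concerns the class $\csp(\bB)$ of structures homomorphic to $\bB$. We say that $\sa^1$ \emph{decides} $\csp(\bB)$ if $\bA\to\bB$ whenever $\sa^1(\bA,\bB)$ is feasible.

\begin{corollary}
$\sa^1$ decides $\csp(\bB)$ if and only if $\csp(\bB)$ is closed under $\equiv_1$.
\end{corollary}
\begin{proof}
Suppose that $\sa^1$ decides $\csp(\bB)$. If $\bA\equiv_1\bE\to\bB$, then $\sa^1(\bA,\bB)$ is feasible by Theorem~\ref{thm:one}, so $\bA\to\bB$. Conversely, suppose that $\csp(\bB)$ is closed under $\equiv_1$. If $\sa^1(\bA,\bB)$ is feasible, then $\bA\to\bX_1\equiv_1\bX_2\to\bB$, so $\bX_1\to\bB$ and hence $\bA\to\bB$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:levels}}\label{app:levels}

Say that $f:\{x\}\to B$ \emph{satisfies} a word $x$ over $\bA$ if $f(x)$ is a word over $\bB$. This is automatic when $x$ is a tuple. We show that each of the two programs asks for a distribution $p_x$ on the maps satisfying $x$, for every word $x$ over $\bA$, such that
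\begin{equation}\label{eq:proj}
p_y=p_x|_{\{y\}}\qquad\text{whenever $y$ is a projection of $x$.}
\end{equation}

Two tuples with the same set of entries are projections of each other. So \eqref{eq:proj} forces $p_x$, for a tuple $x$, to depend only on $\{x\}$. Moreover, the sets $\{y\}$, for $y$ a projection of a word $x$, are exactly the non-empty subsets of $\{x\}$ of size at most $k$. Hence the families obeying \eqref{eq:proj} are the solutions of $\sa^k(\bA,\bB)$.

Now take a distribution $q_x$ on the words over $\bB$ for each word $x$ over $\bA$. We determine, one constraint of $\Ak$ at a time, when these extend to a solution of $\sa^1(\Ak,\Bk)$.

A unary constraint $U_{s,S}(x)$ requires just that $q_x$ be supported on $U_{s,S}(\Bk)$. Together, the unary constraints on $x$ confine $q_x$ to the words that have the sort of $x$ and have equal entries wherever $x$ does. These are the words $f(x)$ with $f$ satisfying $x$. So the unary constraints say that each $q_x$ is the law of $f(x)$, for $f$ drawn from a unique distribution $p_x$ on the maps satisfying $x$.

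Assume this, and consider a binary constraint $P_{s,\bi}(x,y)$, where $y=\pi_\bi x$. A map $g$ satisfying it is determined by $g(x)$, since $g(y)=\pi_\bi g(x)$. So the only possible distribution on such maps with marginal $q_x$ is obtained by drawing $f$ from $p_x$ and setting $g(x)=f(x)$ and $g(y)=f(y)$. This $g$ is well defined even when $x=y$, and it satisfies the constraint. Its value at $y$ has law $q_y$ if and only if $p_y=p_x|_{\{y\}}$. Thus the binary constraints say exactly \eqref{eq:proj}. \qed

\section{Proof of Lemma \ref{le:degree}}\label{app:degree}

Suppose that $\chi$ satisfies (E1) and (E2). By (E2) and induction on $t$, the value $\delta_t(x)$ depends only on $\chi(x)$. By (E1), the multisets of values agree.

Conversely, suppose that they agree, and consider the nodes of both structures together. The value $\delta_1(x)$ determines $\delta_0(x)$, because $x$ is a constraint exactly when it has a neighbour that is an element. By induction, $\delta_{t+1}(x)$ determines $\delta_t(x)$ for every $t$. Since there are finitely many nodes, $\delta_t$ and $\delta_{t+1}$ induce the same partition for some $t$. The colouring $\chi=\delta_t$ then separates elements from constraints. It satisfies (E1) by hypothesis, and it satisfies (E2) because nodes with equal $\delta_t$ have equal $\delta_{t+1}$. \qed

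\end{document}
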